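\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\W}{{\mathbf W}}
\newcommand{\dH}{{\dot{\mathcal H}}}
\newcommand{\Aq}{A_{\frac14}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\dl}{\,\frac{d\lambda}{\lambda}}
\newcommand{\db}{\bar\partial}
\newcommand{\tk}{\tilde\kappa}

\begin{document}

\title[Balanced cubic energy estimates]{Two dimensional gravity waves: a direct proof of the balanced cubic energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

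\begin{abstract}
This article gives a short proof of the balanced cubic energy estimates of Ai, Ifrim and Tataru for two dimensional gravity waves in deep water, in the full range $s\geq 0$. The energies are explicit, and no paradifferential normal forms are needed. We start from an exact trilinear identity due to Wu and localize it in frequency with respect to an adapted coordinate. The errors caused by the change of coordinate are all estimated by Stokes' formula in a half-plane.

The constants in the resulting estimates depend only on the pointwise scale invariant control norm, and not on the additional $L^4$ based norm of the original statement.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the free surface of an incompressible, irrotational, infinitely deep planar fluid moving under gravity, with no surface tension. In conformal coordinates the motion is described by a quasilinear, nonlocal system for two holomorphic functions on the real line.

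Ai, Ifrim and Tataru \cite{AIT} proved that every homogeneous Sobolev norm of nonnegative order is equivalent to an energy whose growth rate is the \emph{square} of a pointwise norm, situated only a quarter of a derivative above scaling. They call these bounds \emph{balanced cubic energy estimates}. Our aim is to prove them by a direct argument. The only analytic tools we import are the standard descriptions of Besov norms and the Moser inequality.

\subsection{A brief history}
Local well-posedness in Sobolev spaces goes back to Nalimov \cite{N} for small data and to Wu \cite{Wu97} for large data. Alazard, Burq and Zuily \cite{ABZ} lowered the required regularity by paradifferential methods. Wu \cite{Wu09} removed the quadratic terms by changing both the unknown and the coordinate, and Alazard and Delort \cite{AD} developed a paradifferential normal form for the same purpose. Hunter, Ifrim and Tataru \cite{HIT} obtained scale invariant cubic energy estimates. Their growth rate is a product of two norms, one at scaling and one half a derivative above it.

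The balanced estimates of \cite{AIT} replace this product by the square of the intermediate norm. They underlie the low regularity theory in \cite{AIT,AIT2}. The method has been extended to constant vorticity \cite{Wan}, and related ideas are used in higher dimensions in \cite{IPT}.

The proof in \cite{AIT}, which is the only one we know of, has four stages. The equations are paralinearized. A normal form removes the balanced quadratic terms. The resulting paradifferential flow is transformed into a second one. Finally, the second flow is estimated in $\dH^s$ after a conjugation and two further normal form corrections. At each stage the low frequency coefficients have to be matched exactly, which calls for composition, associativity and Leibniz rules for paraproducts. None of these stages or rules is needed below.

In a different direction, Wu \cite{Wu20} found exact equations with trilinear source terms for the iterated projected material derivatives of the velocity potential. She used them to build energies with a whole number of material derivatives and a quintic growth rate. Her identity is the algebraic starting point of this paper.

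\subsection{Water waves in holomorphic coordinates}
We use the formulation of \cite{HIT,AIT} on the real line. A function is \emph{holomorphic} if its spectrum, that is the support of its Fourier transform, lies in $(-\infty,0]$. We write $P$ for the projection onto such functions, $\bar P=I-P$, and $D=-i\partial_\alpha$.

The unknowns are holomorphic functions $(\W,R)$. Here $1+\W$ is the derivative of the conformal parametrization of the surface and $R$ is the complex velocity. We set
\[
Y=\frac{\W}{1+\W},\qquad J=|1+\W|^2=|1-Y|^{-2};
\]
by conformality, $Y$ is holomorphic as well. The equations are
\begin{equation}\label{ww}
\left\{
\begin{aligned}
&D_t\W+(1+\W)(1-\bar Y)R_\alpha=(1+\W)M,\\
&D_tR=iY-i(1-Y)a,
\end{aligned}
\right.
\end{equation}
where $D_t=\partial_t+b\partial_\alpha$, and the real functions $b$, $a$, $M$ are
\begin{equation}\label{coef}
\begin{gathered}
b=2\Re P[(1-\bar Y)R],\qquad a=i\big(\bar P[\bar RR_\alpha]-P[R\bar R_\alpha]\big),\\
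M=2\Re\big((1-\bar Y)R_\alpha\big)-b_\alpha .
\end{gathered}
\end{equation}
Energy estimates are a priori bounds, so we work with smooth solutions. By this we mean that $\W,Y,R$ are holomorphic and belong to $C^1(I;H^k)$ for every $k$, where $I$ is a time interval. This assumption is only qualitative.

\subsection{Function spaces and control norms}
The energy spaces are $\dH^s=\dot H^s\times\dot H^{s+\frac12}$, and the control norms are
\[
A=\|\W\|_{L^\infty}+\|Y\|_{L^\infty}+\|R\|_{\dot B^{\frac12}_{\infty,2}},\qquad
\Aq=\|\W\|_{\dot B^{\frac14}_{\infty,2}}+\|R\|_{\dot B^{\frac34}_{\infty,2}}.
\]
These are the norms of \cite{AIT}, except that there $A$ also includes $\||D|^{\frac12}R\|_{L^\infty}$, which we do not need. Note that $(1+A)^{-2}\leq J\leq(1+A)^2$. Throughout, implicit constants may depend on $s$ and on an upper bound for $A$, and we abbreviate
\[
S=\|(\W,R)\|_{\dH^s}.
\]

\subsection{The main result}
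The following is Theorem~2 of \cite{AIT}.

\begin{theorem}\label{t:main}
For every $s\geq0$ there is a functional $E_s(\W,R)$ such that:

(i) If $A$ is small enough in terms of $s$, then
\begin{equation}\label{equiv}
E_s(\W,R)\approx\|(\W,R)\|_{\dH^s}^2 .
\end{equation}

(ii) Along solutions of \eqref{ww}, with no smallness assumption, $E_s$ is locally Lipschitz in time and
\begin{equation}\label{growth}
\Big|\frac{d}{dt}E_s(\W,R)\Big|\lesssim_A \Aq^2\,\|(\W,R)\|_{\dH^s}^2 .
\end{equation}
\end{theorem}

\begin{remark}
In \cite{AIT} the constant in \eqref{growth} also depends on $A^\sharp=\||D|^{\frac14}\W\|_{L^4}+\||D|^{\frac34}R\|_{L^4}$. That norm plays no role here. We do not revisit the other results of \cite{AIT}, in particular the bounds for the linearized equation, which are needed in addition to Theorem~\ref{t:main} for local well-posedness.
\end{remark}

The energies can be written down at once. Our unknowns and our coordinate are
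\begin{equation}\label{VU}
V=P[(1-\bar Y)Y],\qquad U=P[(1-\bar Y)R],\qquad \kappa(t,\alpha)=\int_0^\alpha J(t,\beta)\,d\beta .
\end{equation}
Let $\Psi_\lambda$ be a Littlewood--Paley projection to frequencies near $-\lambda$ \emph{in the variable $\kappa$}. For $s>0$ we take
\begin{equation}\label{Es}
E_s=\int_0^\infty\lambda^{2s}e_\lambda\dl,\qquad
e_\lambda=\int (1+a)J\,|\Psi_\lambda V|^2+i\,\partial_\alpha\Psi_\lambda U\;\overline{\Psi_\lambda U}\,d\alpha .
\end{equation}
At the endpoint we take
\begin{equation}\label{E0}
E_0=\int |Y|^2+iU_\alpha\bar U\,d\alpha .
\end{equation}

There are three ingredients in the proof.

\begin{enumerate}
\item The holomorphic parts of the source terms in the equations for $(V,U)$ are trilinear integrals in which every factor appears through a difference. This is Wu's identity \cite[Proposition~2.2]{Wu20}, which we rederive. We show that it leads to balanced bounds by the Cauchy--Schwarz inequality, once one term containing $a$ has been extracted.

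\item In the variable $\kappa$ the principal part $J^{-1}\partial_\alpha$ has constant coefficients, and the transport velocity has derivative $M=O(\Aq^2)$. So frequency localization in $\kappa$ creates no quadratic commutators, for any $s$. The use of such a coordinate is due to Wu \cite{Wu09}, whose choice agrees with ours to first order. The weights $J^{-s}$ in \cite{HIT,AIT} are a symbol level version of it.

\item Holomorphy in $\alpha$ is not holomorphy in $\kappa$, and $\kappa$ is only as smooth as the solution. One could address this with paracomposition \cite{Al}. Instead we extend all functions to the upper half-plane, with a small $\db$ derivative, and use Stokes' formula. Extensions of this kind are classical; see Dyn'kin \cite{Dyn}.
\end{enumerate}

The main new point is that the last step controls the change of coordinate, the antiholomorphic quadratic terms and the commutator with $D_t$ together, for all $s>0$, in terms of the balanced norm.

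\subsection{The structure of the paper}
Section~\ref{s:multi} collects elementary facts about difference integrals. In Section~\ref{s:bounds} they are applied to the coefficients of \eqref{ww}. The equations for $(V,U)$ are derived and their source terms are estimated in Section~\ref{s:eq}. Section~\ref{s:kappa} transfers these bounds to the variable $\kappa$, and Section~\ref{s:ee} completes the proof of Theorem~\ref{t:main}.

\section{Norms and multilinear estimates}\label{s:multi}

\subsection{Function spaces}
Fix real functions $\psi,\chi\in C_c^\infty(\R)$. The first is supported in $[-2,-\frac12]$, with $\int_0^\infty\psi(-\lambda)^2\dl=1$. The second is even, supported in $[-1,1]$, and equal to $1$ on $[-\frac12,\frac12]$. We set
\[
P_\lambda=\psi(D/\lambda),\qquad f_{\leq\lambda}=\chi(D/\lambda)f,\qquad f_{>\lambda}=f-f_{\leq\lambda},
\]
so that $P=\int_0^\infty P_\lambda^2\dl$. We also write
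\[
\delta_hf(\alpha)=f(\alpha)-f(\alpha+h),\qquad [f]_\sigma=\|f\|_{\dot B^\sigma_{\infty,2}} .
\]
The exponent $p$ is always $2$ or $\infty$, and $\dot B^\sigma_{2,2}=\dot H^\sigma$.

We use the following textbook facts; see \cite[Chapter~2]{BCD}. For $0<\rho<\sigma$,
\begin{equation}\label{tails}
\begin{aligned}
\|f\|_{\dot B^\sigma_{p,2}}^2&\approx\int_0^\infty\lambda^{2\sigma}\big(\|P_\lambda f\|_{L^p}^2+\|P_\lambda\bar f\|_{L^p}^2\big)\dl\\
&\approx\int_0^\infty\lambda^{2\sigma}\|f_{>\lambda}\|_{L^p}^2\dl
\approx\int_0^\infty\lambda^{2(\sigma-\rho)}\|f_{>\lambda}\|_{\dot B^\rho_{p,2}}^2\dl .
\end{aligned}
\end{equation}
For $0<\sigma<1$,
\begin{equation}\label{diff}
\|f\|_{\dot B^\sigma_{p,2}}^2\approx\int_\R\|\delta_hf\|_{L^p}^2\,\frac{dh}{|h|^{1+2\sigma}},
\qquad \|\delta_hf\|_{L^\infty}\lesssim|h|^\sigma[f]_\sigma .
\end{equation}
Finally, if $F$ is smooth on $\mathbb C\simeq\R^2$ and $F(0)=0$, then we have the Moser inequality
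\begin{equation}\label{moser}
\|F(u)\|_{\dot H^s}\leq C(F,s,\|u\|_{L^\infty})\,\|u\|_{\dot H^s},\qquad s\geq0 .
\end{equation}

\subsection{Difference integrals}
We will use the symmetric forms
\[
\Gamma(f,g)=\frac1{2\pi}\int_\R\delta_hf\,\delta_hg\,\frac{dh}{h^2},\qquad
\Gamma(f,g,u)=\frac1{2\pi}\int_\R\delta_hf\,\delta_hg\,\delta_hu\,\frac{dh}{h^2}.
\]
They are superpositions of products of translates. Hence the spectrum of the output lies in the sum of the spectra of the inputs.

\begin{lemma}\label{l:alg}
a) If $f$ and $g$ are holomorphic, then
\begin{equation}\label{G-hol}
\Gamma(f,g)=0,\qquad \Gamma(f,\bar g)=i\bar P[f_\alpha\bar g]-iP[f\bar g_\alpha].
\end{equation}

b) For any $f,g,u$,
\begin{equation}\label{G-prod}
\Gamma(fg,u)=f\,\Gamma(g,u)+g\,\Gamma(f,u)-\Gamma(f,g,u).
\end{equation}

c) If $f,g$ have spectrum in $\{|\xi|\leq\mu\}$ and $u$ has spectrum in $\{|\xi|\geq4\mu\}$, then
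\begin{equation}\label{G-sep}
\int_\R\delta_hf\,\delta_hg\;u(\alpha+h)\,\frac{dh}{h^2}=0,\qquad\text{and so}\qquad \Gamma(f,g,u)=u\,\Gamma(f,g).
\end{equation}
\end{lemma}

\begin{proof}
a) Since $\int(1-\cos\xi h)h^{-2}dh=\pi|\xi|$, the symbol of the bilinear form is $\frac12(|\xi|+|\eta|-|\xi+\eta|)$. It vanishes if $\xi,\eta\leq0$, and equals $\min(-\xi,\eta)$ if $\xi\leq0\leq\eta$.

b) This follows from $\delta_h(fg)=f\delta_hg+g\delta_hf-\delta_hf\delta_hg$.

c) As a function of $h$, the quotient $h^{-1}\delta_hf(\alpha)=-\int_0^1f'(\alpha+\theta h)\,d\theta$ has spectrum in $[-\mu,\mu]$. The same holds for $g$, so the integral vanishes by Plancherel's theorem.
\end{proof}

\begin{lemma}\label{l:est}
Let $0<\sigma<1$. Then
\begin{equation}\label{G-est}
\|\Gamma(f,g)\|_{L^p}\lesssim\|f\|_{\dot B^\sigma_{p,2}}[g]_{1-\sigma},\qquad
\|\Gamma(f,g,u)\|_{L^p}\lesssim\|f\|_{L^p}[g]_\sigma[u]_{1-\sigma},
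\end{equation}
even with absolute values inside the integrals. In addition,
\begin{equation}\label{G-half}
[\Gamma(f,\bar f)]_{\frac12}+\lambda^{\frac12}\|\Gamma(f,\bar f)-\Gamma(f_{\leq\lambda},\bar f_{\leq\lambda})\|_{L^\infty}\lesssim[f]_{\frac34}^2 .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{G-est} we use Minkowski's inequality, the Cauchy--Schwarz inequality in $h$, and \eqref{diff}. It follows that
\[
\|\Gamma(f,\bar f)-\Gamma(f_{\leq\lambda},\bar f_{\leq\lambda})\|_{L^\infty}\lesssim[f_{>\lambda}]_{\frac14}[f]_{\frac34}\lesssim\lambda^{-\frac12}[f]_{\frac34}^2 .
\]
The subtracted term has spectrum in $[-2\lambda,2\lambda]$. So the middle expression also bounds $\|\Gamma(f,\bar f)_{>8\lambda}\|_{L^\infty}$, and \eqref{tails} gives the rest of \eqref{G-half}.
\end{proof}

\section{Water wave related bounds}\label{s:bounds}

Let $\cT f=P[(1-\bar Y)f]$, so that $V=\cT Y$ and $U=\cT R$. This operator annihilates antiholomorphic functions, so $\cT=\cT P$. Directly from the definitions,
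\begin{equation}\label{bJ}
b=U+\bar U,\qquad J^{-1}=1-V-\bar V .
\end{equation}
By \eqref{G-hol} we have
\begin{equation}\label{Ua}
U_\alpha=(1-\bar Y)R_\alpha+\bar P[\bar YR_\alpha]-P[\bar Y_\alpha R]=(1-\bar Y)R_\alpha-i\Gamma(R,\bar Y),
\end{equation}
and then \eqref{coef} becomes
\begin{equation}\label{aM}
a=\Gamma(R,\bar R)\geq0,\qquad M=i\Gamma(R,\bar Y)-i\Gamma(Y,\bar R).
\end{equation}
The first equation in \eqref{ww} reads $D_t\W=(1+\W)\big(M-(1-\bar Y)R_\alpha\big)$. Combined with \eqref{coef}, \eqref{Ua} and \eqref{aM}, it gives
\begin{gather}
D_tY=-(1-Y)\big(U_\alpha+i\Gamma(Y,\bar R)\big),\label{DtY}\\
J_t+(bJ)_\alpha=JM,\qquad \W_t+(b\W)_\alpha=\bar R_\alpha-b_\alpha .\label{DtJ}
\end{gather}

We first compare the new unknowns with the old ones.

\begin{lemma}\label{l:VU}
We have $[Y]_{\frac14}+[V]_{\frac14}+[U]_{\frac34}\lesssim\Aq$ and $[U]_{\frac12}\lesssim A$. For $s\geq0$,
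\[
\|Y\|_{\dot H^s}+\|J-1\|_{\dot H^s}+\|(V,U)\|_{\dH^s}\lesssim S .
\]
If $A\ll1$, then $\|(V,U)\|_{\dH^s}\approx\|(Y,U)\|_{\dH^s}\approx S$.
\end{lemma}

\begin{proof}
Since $|\delta_hY|\lesssim|\delta_h\W|$, \eqref{diff} gives $[Y]_{\frac14}\lesssim\Aq$. By \eqref{moser} we have $\|Y\|_{\dot H^s}\approx\|\W\|_{\dot H^s}$ and $\|J-1\|_{\dot H^s}\lesssim S$.

As $\bar Y$ has only nonnegative frequencies, $P_\lambda[\bar Yf]=P_\lambda[\bar Yf_{>\lambda/4}]$. Thus \eqref{tails} yields
\[
\|P[\bar Yf]\|_{\dot B^\sigma_{p,2}}\lesssim A\|f\|_{\dot B^\sigma_{p,2}},\qquad\sigma>0,
\]
and the same bound is obvious in $L^2$. The remaining claims follow, because $V=Y-P[\bar YY]$ and $U=R-P[\bar YR]$.
\end{proof}

Next we estimate $a$ and $M$. The integral formula for $a$ and the way it is differentiated below come from \cite{Wu97,KW}. We write
\[
\mathfrak D=\partial_t+b(\alpha)\partial_\alpha+b(\beta)\partial_\beta .
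\]
An integration by parts shows that
\begin{equation}\label{Dint}
D_t\int F(\alpha,\beta)\,d\beta=\int\big(\mathfrak D+b'(\beta)\big)F(\alpha,\beta)\,d\beta .
\end{equation}

\begin{lemma}\label{l:a}
We have $0\leq a\lesssim A^2$ and
\[
[a]_{\frac12}+\|M\|_{L^\infty}+\|D_ta\|_{L^\infty}\lesssim\Aq^2 .
\]
\end{lemma}

\begin{proof}
All bounds except the one for $D_ta$ follow from \eqref{aM} and Lemma~\ref{l:est}. By \eqref{Dint} with $\beta=\alpha+h$,
\[
D_ta=2\Re\,\Gamma(D_tR,\bar R)+\frac1\pi\int|\delta_hR|^2\delta_hb\,\frac{dh}{h^3}+\frac1{2\pi}\int|\delta_hR|^2b'(\alpha+h)\,\frac{dh}{h^2}.
\]
By \eqref{ww} we have $|\delta_hD_tR|\lesssim|\delta_hY|+|\delta_ha|$. So the first term is bounded by $[Y]_{\frac14}[R]_{\frac34}+[a]_{\frac12}[R]_{\frac12}$.

In the second term we use $|\delta_hR|\lesssim A|h|^{\frac12}$ for one factor. Then \eqref{diff} gives the bound $A[R]_{\frac34}[b]_{\frac34}$.

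In the third term we write $b'=2\Re\int P_\lambda^2U_\alpha\dl$. By \eqref{G-sep}, for each $\lambda$ we may subtract $|\delta_hR_{\leq\lambda/8}|^2$ from $|\delta_hR|^2$. By \eqref{G-est} and \eqref{tails}, this term is then bounded by
\[
[R]_{\frac12}\int_0^\infty\|P_\lambda U_\alpha\|_{L^\infty}[R_{>\lambda/8}]_{\frac12}\dl\lesssim A[U]_{\frac34}[R]_{\frac34}.\qedhere
\]
\end{proof}

\section{The equations for \texorpdfstring{$(V,U)$}{(V,U)}}\label{s:eq}

\subsection{The exact system}
We define the source terms $(G,K)$ by
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&D_tV+J^{-1}U_\alpha=G,\\
&D_tU-iV=K,
\end{aligned}
\right.
\end{equation}
and we set
\[
\cC f=i\Gamma(Y,\bar R,f)-i\Gamma(\bar Y,R,f).
\]
Up to notation, \eqref{PGK} below is the identity of Wu \cite[Proposition~2.2]{Wu20}, applied to the position and to the velocity potential.

\begin{proposition}\label{p:sys}
We have
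\begin{gather}
PG=\cT\cC Y,\qquad PK=\cT\cC R,\label{PGK}\\
\bar PG=i\bar P\big[\Gamma(U,\bar V)-\Gamma(V,\bar U)\big],\qquad \bar PK=-i\bar P\,\Gamma(U,\bar U).\label{bPGK}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{bJ}, $\bar PG=\bar P[\bar UV_\alpha-\bar VU_\alpha]$ and $\bar PK=\bar P[\bar UU_\alpha]$. So \eqref{bPGK} follows from \eqref{G-hol}.

To prove \eqref{PGK}, let $f$ be holomorphic and put $\phi=(1-\bar Y)f$. Then
\[
PD_t\cT f=PD_t\phi-P[b\,\partial_\alpha\bar P\phi].
\]
For the first term, the conjugate of \eqref{DtY} gives
\[
PD_t\phi=\cT\big[D_tf+\bar U_\alpha f-if\,\Gamma(\bar Y,R)\big].
\]
In the second term we may replace $b$ by $(1-\bar Y)R$, since the difference is antiholomorphic. Using $\cT=\cT P$, \eqref{G-hol} and \eqref{G-prod}, we get
\[
P[b\,\partial_\alpha\bar P\phi]=\cT[R\,\partial_\alpha\bar P\phi]=i\cT\,\Gamma(R,\phi)
=i\cT\big[\Gamma(\bar Y,R,f)-f\,\Gamma(\bar Y,R)\big].
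\]
In the same way, starting from the conjugate of \eqref{Ua},
\begin{align*}
\cT[\bar U_\alpha f]&=\cT\big[(1-Y)f\bar R_\alpha+if\,\Gamma(Y,\bar R)\big]
=i\cT\big[\Gamma((1-Y)f,\bar R)+f\,\Gamma(Y,\bar R)\big]\\
&=i\cT\big[(1-Y)\Gamma(f,\bar R)+\Gamma(Y,\bar R,f)\big].
\end{align*}
Altogether,
\[
PD_t\cT f=\cT\big[D_tf+i(1-Y)\Gamma(f,\bar R)\big]+\cT\cC f .
\]
If $f=Y$, the bracket equals $-(1-Y)U_\alpha$ by \eqref{DtY}, and $\cT$ maps it to $-P[J^{-1}U_\alpha]$. If $f=R$, the bracket equals $iY$ by \eqref{ww} and \eqref{aM}, and $\cT$ maps it to $iV$.
\end{proof}

\subsection{Bounds for the source terms}
Only one interaction in $(G,K)$ fails to be balanced. It amounts to replacing $iV$ by $i(1+a)V$ in \eqref{sys}. Given $\lambda>0$, we split $Y=Y^{lo}+Y^{hi}$ and $R=R^{lo}+R^{hi}$, where
\[
Y^{lo}=Y_{\leq\lambda/8},\qquad R^{lo}=R_{\leq\lambda/64},
\]
and we put $a^{lo}=\Gamma(R^{lo},\bar R^{lo})$.

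\begin{proposition}\label{p:source}
Let $\varphi$ be smooth and supported in $\{\frac12\leq|\xi|\leq2\}$, with $\|\varphi\|_{C^2}\lesssim1$, and let $Q_\lambda=\varphi(D/\lambda)$. Then
\begin{equation}\label{src-inf}
\|Q_\lambda G\|_{L^\infty}+\lambda^{\frac12}\|Q_\lambda K-iaQ_\lambda V\|_{L^\infty}\lesssim\Aq^2 .
\end{equation}
If $\varphi$ is supported in $[-2,-\frac12]$, then for $p=2,\infty$ we also have
\begin{gather}
\|Q_\lambda G\|_{L^p}+\lambda^{\frac12}\|Q_\lambda K-iaQ_\lambda V\|_{L^p}\lesssim\Aq^2\big(\|Y^{hi}\|_{L^p}+\lambda^{\frac12}\|R^{hi}\|_{L^p}\big),\label{src-p}\\
\big\|Q_\lambda K-iQ_\lambda[a^{lo}(1-\bar Y)Y^{hi}]\big\|_{L^p}\lesssim\Aq^2\|R^{hi}\|_{L^p}.\label{src-K}
\end{gather}
\end{proposition}

\begin{proof}
Suppose first that $\varphi$ is supported in $[-2,-\frac12]$. The operator $Q_\lambda\cT=Q_\lambda(1-\bar Y)$ is bounded on $L^p$, and it annihilates functions with spectrum in $[-\frac38\lambda,\frac38\lambda]$. So when we expand $\cC Y$ and $\cC R$, the terms with three low inputs do not contribute.

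In $\cC Y$, we estimate the terms with an input $Y^{hi}$ or $\bar Y^{hi}$ by \eqref{G-est}, which gives $\|Y^{hi}\|_{L^p}[Y]_{\frac14}[R]_{\frac34}$. The remaining terms are bounded by
\[
\|R^{hi}\|_{L^p}[Y^{lo}]_{\frac12}^2\lesssim\lambda^{\frac12}\Aq^2\|R^{hi}\|_{L^p}.
\]
This proves the bound for $G$ in \eqref{src-p}.

In $\cC R$, the terms with an input $R^{hi}$ or $\bar R^{hi}$ are bounded by $\|R^{hi}\|_{L^p}[Y]_{\frac14}[R]_{\frac34}$. By \eqref{G-sep} and \eqref{G-hol}, what remains is
\[
i\Gamma(Y^{hi},\bar R^{lo},R^{lo})-i\Gamma(\bar Y^{hi},R^{lo},R^{lo})=ia^{lo}Y^{hi}.
\]
This proves \eqref{src-K}. Next, \eqref{G-half} and \eqref{diff} give
\[
\|a-a^{lo}\|_{L^\infty}+\|[Q_\lambda,a]\|_{L^p\to L^p}\lesssim\lambda^{-\frac12}\Aq^2 .
\]
Since $Q_\lambda[(1-\bar Y)Y^{hi}]=Q_\lambda V$, the bound for $K$ in \eqref{src-p} follows. For $p=\infty$ the last factor in \eqref{src-p} is $O(A)$, so \eqref{src-inf} holds for such $\varphi$.

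It remains to prove \eqref{src-inf} when $\varphi$ is supported in $[\frac12,2]$. Then $Q_\lambda V=0$, and the bound follows from \eqref{bPGK} and Lemmas~\ref{l:est} and \ref{l:VU}.
\end{proof}

\section{Frequency localization in the adapted coordinate}\label{s:kappa}

In this section $s>0$. With the bi-Lipschitz map $\kappa$ from \eqref{VU}, we define
\[
\Psi_\lambda f=\big(P_\lambda(f\circ\kappa^{-1})\big)\circ\kappa .
\]
This operator commutes with $J^{-1}\partial_\alpha$. For families $(u_\lambda)_{\lambda>0}$ we use the norms
\[
\|u_\lambda\|_{\cX^\sigma}^2=\int_0^\infty\lambda^{2\sigma}\|u_\lambda\|_{L^2}^2\dl .
\]
Our goal is the following.

\begin{proposition}\label{p:kappa}
Let $s>0$. Then
\begin{gather}
\|\Psi_\lambda V\|_{\cX^s}+\|\Psi_\lambda U\|_{\cX^{s+\frac12}}\lesssim S,\label{k1}\\
\|\Psi_\lambda G\|_{\cX^s}+\|\Psi_\lambda K-ia\Psi_\lambda V\|_{\cX^{s+\frac12}}\lesssim\Aq^2S,\label{k2}\\
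\|[D_t,\Psi_\lambda]V\|_{\cX^s}+\|[D_t,\Psi_\lambda]U\|_{\cX^{s+\frac12}}\lesssim\Aq^2S.\label{k3}
\end{gather}
If $A\ll1$, the two sides of \eqref{k1} are comparable.
\end{proposition}

\subsection{Extensions to the upper half-plane}
We write $z=x+iy$ with $y\geq0$, and $\db=\frac12(\partial_x+i\partial_y)$. Fix a Schwartz function $m$ with $m(\xi)=e^{-\xi}$ for $\xi\geq-1$ and $m(\xi)=0$ for $\xi\leq-2$. We extend a function $f$ on $\R$ by
\[
\tilde f(\cdot,y)=m(yD)f .
\]
Then
\begin{equation}\label{dbar}
\db\tilde f=\tfrac12(m+m')(yD)f_\alpha=y^{-1}\varphi_0(yD)f,\qquad \operatorname{supp}\varphi_0\subset[-2,-1].
\end{equation}
In particular, $\db\tilde f$ does not depend on the antiholomorphic part of $f$.

The extension of $\kappa$ has to preserve the half-plane, so for it alone we use a different multiplier.

\begin{lemma}\label{l:ext}
There is a Lipschitz extension $\tk$ of $\kappa$ such that, for all $\alpha\in\R$,
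\begin{equation}\label{tk}
|\nabla(\tk-z)|\lesssim A,\qquad \Im\tk\gtrsim y,\qquad |\tk(z)-\kappa(\alpha)|\approx|z-\alpha|,
\end{equation}
and $\db\tk=\varphi_1(yD)(J-1)$ with $\varphi_1\in C_c^\infty(\R\setminus\{0\})$.
\end{lemma}

\begin{proof}
Choose an even $\rho_0\in C_c^\infty$ with $\rho_0(0)=1$ and with a nonnegative inverse Fourier transform. Put
\[
\rho(\xi)=\rho_0(\xi)+\chi(\xi/\epsilon)\Big(\frac{\sinh\xi}{\xi}-\rho_0(\xi)\Big),\qquad
m_1(\xi)=\chi(\xi)\cosh\xi-\xi\rho(\xi),
\]
and $\tk=m_1(yD)\kappa$. Since $m_1=e^{-\xi}$ near zero, the formula for $\db\tk$ holds with $\varphi_1=\frac12(m_1+m_1')$. Moreover,
\[
\nabla(\tk-z)=\big(m_1(yD)(J-1),\,-im_1'(yD)(J-1)\big)=O(A).
\]
The kernel of $\rho-\rho_0$ has $L^1$ norm $O(\epsilon)$, because the expression in parentheses vanishes at zero. Hence
\[
\Im\tk=y\,\rho(yD)J\geq y\,(\inf J-C\epsilon\sup J)\gtrsim y,
\]
provided $\epsilon$ is small in terms of the upper bound for $A$. Finally, $|\tk(z)-\kappa(\alpha)|$ is at least $cy$, and also at least $c|x-\alpha|-Cy$. This gives the last part of \eqref{tk}.
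\end{proof}

\subsection{Stokes' formula}
For $H\geq0$ on the half-plane and $n>s+2$ we set
\[
\Omega=\frac{\lambda}{(1+\lambda|z-\alpha|)^{n}},\qquad
\cI_\lambda H(\alpha)=\iint\Omega\,H\,dx\,dy,\qquad
\|H\|_{\cY^\sigma}^2=\iint y^{1-2\sigma}H^2\,dx\,dy .
\]
Young's inequality in $x$ gives
\[
\lambda^\sigma\|\cI_\lambda H\|_{L^2}\lesssim\int_0^\infty\frac{(\lambda y)^\sigma}{(1+\lambda y)^{n-1}}\;y^{1-\sigma}\|H(\cdot,y)\|_{L^2}\,\frac{dy}y .
\]
Applying it again on the multiplicative group $(0,\infty)$, we obtain
\begin{equation}\label{hardy}
\|\cI_\lambda H\|_{\cX^\sigma}\lesssim\|H\|_{\cY^\sigma},\qquad 0<\sigma\leq s+\tfrac12 .
\end{equation}
We will also use the notations
\[
v(\alpha)=\int_0^\alpha JM\,d\beta,\qquad \cE(f)=|\db\tilde f|+|\nabla\tilde f|\,|\db\tk| .
\]
By Lemma~\ref{l:a}, $|\nabla\tilde v|\lesssim\|JM\|_{L^\infty}\lesssim\Aq^2$.

\begin{lemma}\label{l:stokes}
For every choice of $n$ we have the pointwise bounds
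\begin{align}
|\Psi_\lambda f|&\lesssim\cI_\lambda\cE(f),\label{st1}\\
|[D_t,\Psi_\lambda]f|&\lesssim\cI_\lambda\big(\Aq^2\cE(f)+|\nabla\tilde f|\,|\db\tilde v|\big),\label{st2}
\end{align}
and, if $A\ll1$,
\begin{equation}\label{st3}
|\Psi_\lambda f-P_\lambda f|\lesssim\cI_\lambda\big(A|\db\tilde f|+|\nabla\tilde f|\,|\db\tk|\big).
\end{equation}
\end{lemma}

\begin{proof}
If $\Phi$ and $\nabla\Phi$ decay rapidly on the closed half-plane, then
\begin{equation}\label{stokes}
\Big|\int_\R f\,d\Phi\Big|=\Big|\iint d\tilde f\wedge d\Phi\Big|
\lesssim\iint|\db\tilde f|\,|\nabla\Phi|+|\nabla\tilde f|\,|\db\Phi|\,dx\,dy .
\end{equation}
We apply this to three choices of $\Phi$. Let
\[
g(\zeta)=\frac{i}{2\pi}\int\xi^{-1}\psi(\xi)e^{-i\xi\zeta}\,d\xi .
\]
This function is entire. As $\psi$ is supported in $\{\xi<0\}$, both $g$ and its derivatives decay rapidly in $\{\Im\zeta\geq0\}$. By the definition of $\Psi_\lambda$,
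\begin{equation}\label{kernel}
\Psi_\lambda f(\alpha)=\int\lambda g'\big(\lambda(\kappa(\beta)-\kappa(\alpha))\big)f(\beta)J(\beta)\,d\beta .
\end{equation}
Fix $\alpha$ and let $\zeta=\lambda(\tk(z)-\kappa(\alpha))$. By \eqref{tk}, $\Im\zeta\geq0$ and $|\zeta|\approx\lambda|z-\alpha|$.

For \eqref{st1}, the formula \eqref{kernel} says that $\Psi_\lambda f(\alpha)=\int_\R f\,d\Phi_1$ with $\Phi_1=g(\zeta)$. Here $|\nabla\Phi_1|\lesssim\Omega$ and $|\db\Phi_1|\lesssim\Omega|\db\tk|$.

For \eqref{st2}, we note that \eqref{DtJ} gives
\[
\mathfrak D\big(\kappa(\beta)-\kappa(\alpha)\big)=v(\beta)-v(\alpha),\qquad
\big(\mathfrak D+b'(\beta)\big)J(\beta)=v'(\beta).
\]
Differentiating \eqref{kernel} by means of \eqref{Dint}, we find that
\[
[D_t,\Psi_\lambda]f(\alpha)=\int_\R f\,d\Phi_2,\qquad \Phi_2=\lambda g'(\zeta)\big(\tilde v(z)-v(\alpha)\big).
\]
Since $|\tilde v(z)-v(\alpha)|\lesssim\Aq^2|z-\alpha|$, we have
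\[
|\nabla\Phi_2|\lesssim\Aq^2\Omega,\qquad |\db\Phi_2|\lesssim\Omega\big(\Aq^2|\db\tk|+|\db\tilde v|\big).
\]

For \eqref{st3} we take $\Phi_3=g(\zeta)-g(\zeta_0)$ with $\zeta_0=\lambda(z-\alpha)$. Then $\db\Phi_3=\db\Phi_1$. By \eqref{tk}, $|\zeta-\zeta_0|\lesssim A|\zeta_0|$. So for small $A$ the segment from $\zeta_0$ to $\zeta$ stays in the upper half-plane, at distance at least $\frac12|\zeta_0|$ from the origin. Using \eqref{tk} once more, we get $|\nabla\Phi_3|\lesssim A\Omega$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:kappa}}
By \eqref{hardy} and Lemma~\ref{l:stokes}, it suffices to estimate the extensions. On the half-plane, $a$ stands for $a(x)$.

\medskip
\emph{1) Bounds for the extensions.}
The symbols $\xi m(\xi)$ and $\xi m'(\xi)$ vanish at zero and decay rapidly. So we can write
\[
y\nabla\tilde f=\sum_{j\in\mathbb Z}2^{-|j|}\phi_j(2^{-j}yD)f,
\]
where the components of $\phi_j$ satisfy the assumptions of Proposition~\ref{p:source} uniformly in $j$. Lemma~\ref{l:VU} and the formula \eqref{VU} for $V$ give
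\[
\|Q_\lambda V\|_{L^\infty}+\lambda^{\frac12}\|Q_\lambda U\|_{L^\infty}\lesssim\min\big(A,\lambda^{-\frac14}\Aq\big).
\]
We sum this bound and \eqref{src-inf} over $\lambda=2^j/y$. The sums converge because all the powers of $\lambda^{-1}$ involved lie in $[0,1)$. We obtain
\begin{align}
y|\nabla\tilde V|+y^{\frac12}|\nabla\tilde U|&\lesssim\min\big(A,y^{\frac14}\Aq\big),\label{gr1}\\
y|\nabla\tilde G|+y^{\frac12}|\nabla\tilde K-ia\nabla\tilde V|&\lesssim\Aq^2 .\label{gr2}
\end{align}

For the $\db$ derivatives, Plancherel's theorem and Lemmas~\ref{l:VU} and \ref{l:ext} give
\begin{equation}\label{db1}
\|\db\tilde V\|_{\cY^s}+\|\db\tilde U\|_{\cY^{s+\frac12}}\lesssim S,\qquad
\|y^{-1}\db\tk\|_{\cY^s}=\|y^{-\frac12}\db\tk\|_{\cY^{s+\frac12}}\lesssim S .
\end{equation}
By \eqref{dbar}, we can also apply \eqref{src-p} with $p=2$ and $\lambda=1/y$. Since $s>0$, \eqref{tails} then gives
\begin{equation}\label{db2}
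\|\db\tilde G\|_{\cY^s}+\|\db\tilde K-ia\,\db\tilde V\|_{\cY^{s+\frac12}}\lesssim\Aq^2S .
\end{equation}

\medskip
\emph{2) The norm equivalence.}
From \eqref{gr1} and \eqref{db1} we get
\begin{equation}\label{EVU}
\|\cE(V)\|_{\cY^s}+\|\cE(U)\|_{\cY^{s+\frac12}}\lesssim S .
\end{equation}
Together with \eqref{st1}, this proves \eqref{k1}. If $A\ll1$, the same two bounds and \eqref{st3} yield
\[
\|\Psi_\lambda V-P_\lambda V\|_{\cX^s}+\|\Psi_\lambda U-P_\lambda U\|_{\cX^{s+\frac12}}\lesssim AS .
\]
On the other hand, $\|P_\lambda V\|_{\cX^s}+\|P_\lambda U\|_{\cX^{s+\frac12}}\approx S$ by Lemma~\ref{l:VU}. This proves the reverse of \eqref{k1}.

\medskip
\emph{3) The source terms.}
Let
\[
H=|\db\tilde K-ia\,\db\tilde V|+|\nabla\tilde K-ia\nabla\tilde V|\,|\db\tk| .
\]
By \eqref{gr2}, \eqref{db1} and \eqref{db2},
\[
\|\cE(G)\|_{\cY^s}+\|H\|_{\cY^{s+\frac12}}\lesssim\Aq^2S .
\]
The bound for $G$ in \eqref{k2} now follows from \eqref{st1}.

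For $K$, we fix $\alpha$ and regard $a(\alpha)$ as a constant. By Lemma~\ref{l:a},
\[
\cE\big(K-ia(\alpha)V\big)\leq H+|a(x)-a(\alpha)|\,\cE(V)
\lesssim H+\Aq^2\lambda^{-\frac12}(1+\lambda|z-\alpha|)\,\cE(V).
\]
We apply \eqref{st1} at the point $\alpha$ to $K-ia(\alpha)V$, with $n+1$ in place of $n$. This gives
\[
|\Psi_\lambda K-ia\Psi_\lambda V|\lesssim\cI_\lambda H+\Aq^2\lambda^{-\frac12}\cI_\lambda\cE(V).
\]
Then \eqref{hardy} and \eqref{EVU} complete the proof of \eqref{k2}.

\medskip
\emph{4) The commutators.}
In view of \eqref{st2} and \eqref{EVU}, for \eqref{k3} it remains to show that
\begin{equation}\label{last}
\big\||\nabla\tilde V|\,|\db\tilde v|\big\|_{\cY^s}+\big\||\nabla\tilde U|\,|\db\tilde v|\big\|_{\cY^{s+\frac12}}\lesssim\Aq^2S .
\end{equation}
If $s<\frac12$, we use $|\db\tilde v|\lesssim\Aq^2$. Then \eqref{last} follows because $\|\nabla\tilde f\|_{\cY^\sigma}\lesssim\|f\|_{\dot H^\sigma}$ for $\sigma<1$, by Plancherel's theorem.

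If $s\geq\frac12$, let $\mu=1/(4y)$. Let $M^{lo}$ be given by \eqref{aM} with $(Y_{\leq\mu},R_{\leq\mu})$ in place of $(Y,R)$. The product $J_{\leq\mu}M^{lo}$ has spectrum in $[-3\mu,3\mu]$. So it does not contribute to $\db\tilde v=\frac12(m+m')(yD)(JM)$. Since
\[
JM-J_{\leq\mu}M^{lo}=J_{>\mu}M+J_{\leq\mu}(M-M^{lo}),
\]
\eqref{G-est} gives
\[
\|\db\tilde v(\cdot,y)\|_{L^2}\lesssim\Aq^2\|J_{>\mu}\|_{L^2}+\Aq\|(Y_{>\mu},R_{>\mu})\|_{\dH^{\frac14}} .
\]
We multiply the first term by the first bound in \eqref{gr1}, and the second term by the second bound. The square of the left side of \eqref{last} is then at most a constant times
\[
\Aq^4\int_0^\infty\mu^{2s}\|J_{>\mu}\|_{L^2}^2+\mu^{2s-\frac12}\|(Y_{>\mu},R_{>\mu})\|_{\dH^{\frac14}}^2\,\frac{d\mu}\mu .
\]
As $s>\frac14$, this is $O(\Aq^4S^2)$ by \eqref{tails} and Lemma~\ref{l:VU}. \qed

\section{Energy estimates for the full equation}\label{s:ee}

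We now prove Theorem~\ref{t:main}. Since $b$ is real, for any $u$ we have
\begin{equation}\label{sympl}
\frac d{dt}\int iu_\alpha\bar u\,d\alpha=2\Re\int iu_\alpha\overline{D_tu}\,d\alpha .
\end{equation}

\subsection{The case \texorpdfstring{$s>0$}{s>0}}
Let $V_\lambda=\Psi_\lambda V$ and $U_\lambda=\Psi_\lambda U$. The function $U_\lambda\circ\kappa^{-1}=P_\lambda(U\circ\kappa^{-1})$ has spectrum in $[-2\lambda,-\frac12\lambda]$. Changing variables to $\kappa$, we see that
\[
\int i\,\partial_\alpha U_\lambda\,\bar U_\lambda\,d\alpha\approx\lambda\|U_\lambda\|_{L^2}^2,\qquad
\|\partial_\alpha U_\lambda\|_{L^2}\lesssim\lambda\|U_\lambda\|_{L^2}.
\]
Thus the energy \eqref{Es} satisfies $E_s\approx\|V_\lambda\|_{\cX^s}^2+\|U_\lambda\|_{\cX^{s+\frac12}}^2$, and \eqref{equiv} follows from Proposition~\ref{p:kappa}.

Applying $\Psi_\lambda$ to \eqref{sys} gives
\[
\left\{
\begin{aligned}
&D_tV_\lambda+J^{-1}\partial_\alpha U_\lambda=G_\lambda:=\Psi_\lambda G+[D_t,\Psi_\lambda]V,\\
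&D_tU_\lambda-i(1+a)V_\lambda=K_\lambda:=\Psi_\lambda K-ia\Psi_\lambda V+[D_t,\Psi_\lambda]U .
\end{aligned}
\right.
\]
We differentiate $e_\lambda$ using \eqref{DtJ} and \eqref{sympl}. The two terms $\pm2\Re\int(1+a)\bar V_\lambda\partial_\alpha U_\lambda\,d\alpha$ cancel, and we are left with
\[
\frac{de_\lambda}{dt}=\int\big(D_ta+(1+a)M\big)J|V_\lambda|^2\,d\alpha
+2\Re\int(1+a)J\,\bar V_\lambda G_\lambda+i\,\partial_\alpha U_\lambda\,\bar K_\lambda\,d\alpha .
\]
By Lemma~\ref{l:a}, the Cauchy--Schwarz inequality and Proposition~\ref{p:kappa},
\[
\int_0^\infty\lambda^{2s}\Big|\frac{de_\lambda}{dt}\Big|\dl
\lesssim\Aq^2\|V_\lambda\|_{\cX^s}^2+\|V_\lambda\|_{\cX^s}\|G_\lambda\|_{\cX^s}+\|U_\lambda\|_{\cX^{s+\frac12}}\|K_\lambda\|_{\cX^{s+\frac12}}
\lesssim\Aq^2S^2 .
\]
By Fubini's theorem, $E_s$ is locally Lipschitz in time and satisfies \eqref{growth}.

\subsection{The case \texorpdfstring{$s=0$}{s=0}}
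Here no change of coordinate is needed, and the term containing $a$ is perturbative. The equivalence \eqref{equiv} for the energy \eqref{E0} is part of Lemma~\ref{l:VU}.

Since $(1-\bar Y)\bar\W=\bar Y$, we have $\int|Y|^2d\alpha=\int V\bar\W\,d\alpha$. By \eqref{DtJ},
\[
\frac d{dt}\int|Y|^2d\alpha=\int D_tV\;\bar\W+V(R_\alpha-b_\alpha)\,d\alpha .
\]
The product of two holomorphic functions has integral zero, so the second term contributes $-\int V\bar U_\alpha\,d\alpha$. For the first term we use \eqref{sys} and \eqref{PGK}, together with $\bar P[J^{-1}\bar\W]=\bar V$. It contributes $\int(\bar Y\cC Y-U_\alpha\bar V)\,d\alpha$. Adding \eqref{sympl} with $u=U$, we arrive at
\[
\frac{dE_0}{dt}=\int\bar Y\,\cC Y\,d\alpha+2\Re\int iU_\alpha\bar K\,d\alpha .
\]
By \eqref{G-est}, the first integral is $O(\Aq^2\|Y\|_{L^2}^2)$. For the second we write
\[
\int U_\alpha\bar K\,d\alpha=\int_0^\infty\!\!\int P_\lambda U_\alpha\,\overline{P_\lambda K}\,d\alpha\dl .
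\]
We apply \eqref{src-K} with $p=2$, and note that $\|a^{lo}\|_{L^1}\lesssim\|R\|_{\dot H^{1/2}}^2$ by \eqref{diff}. Then
\begin{align*}
\Big|\int U_\alpha\bar K\,d\alpha\Big|
&\lesssim\int_0^\infty\|P_\lambda U_\alpha\|_{L^\infty}\|Y^{hi}\|_{L^\infty}\|a^{lo}\|_{L^1}+\Aq^2\|P_\lambda U_\alpha\|_{L^2}\|R^{hi}\|_{L^2}\dl\\
&\lesssim[U]_{\frac34}[Y]_{\frac14}\|R\|_{\dot H^{\frac12}}^2+\Aq^2\|U\|_{\dot H^{\frac12}}\|R\|_{\dot H^{\frac12}}
\lesssim\Aq^2S^2,
\end{align*}
where the last line uses \eqref{tails} and Lemma~\ref{l:VU}. This gives \eqref{growth} for $s=0$, and the proof of Theorem~\ref{t:main} is complete.

\end{document}
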